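\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\OMod}{\mathcal{OM}od^{\infty}_{A}}
\newcommand{\Exrel}{\mathcal{E}x_{rel}}

\title{Fourier Expansions for Operator Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mathieu and Rosbotham that a unital operator algebra has completely bounded global dimension zero precisely when it is classically semisimple. A state and an orthonormal basis take the place of the Haagerup tensor product.
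\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

\noindent
A unital ring has global dimension zero exactly when it is a direct sum of minimal right ideals. In functional analysis one works relative to those extensions which already split linearly. The algebraic proof then breaks down, since a maximal right ideal need not be a complemented subspace. For $C^*$-algebras and Banach modules the result nevertheless survives \cite[Corollary~IV.4.12]{Hel89}, and Helemskii asked about its quantised version in \cite[Section~7]{Hel09}. Mathieu and Rosbotham settled this question for unital operator algebras and their operator modules in \cite[Theorem~5.3]{MR}. The purpose of this paper is to give an elementary proof of their result; see Theorem~\ref{thm:main} below.

For a maximal right ideal $I$ of the algebra $A$, the proof in \cite{MR} splits the multiplication map $(A/I)\otimes_h A\to A/I$. Injectivity and self-duality of the Haagerup tensor product then yield module maps $A/I\to A$. To find one whose range is not contained in $I$, an auxiliary two-sided ideal is introduced and the splitting is transported to a primitive quotient of $A$, which has to be made into an operator algebra. The converse is obtained from a study of the modules $CB(A,E)$.

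Our argument needs none of these ingredients. A state vanishing on $I$ provides a Hilbert space module with a cyclic vector $\xi$ such that $\xi\cdot I=0$. Vectors in this module have Fourier expansions with scalar coefficients, and projectivity replaces these by expansions with coefficients in $A$ which depend $A$-linearly on the vector. The coefficients of $\xi$ annihilate $I$, and one of them produces a minimal right ideal outside $I$. The only tools are the Hahn--Banach theorem, the GNS construction and orthonormal bases. In particular, no tensor product and no quotient operator space occurs.

Several of the ideas have antecedents. Testing semisimplicity on maximal ideals, by extracting elements of $A$ from a projective module, is the strategy of \cite[Section~IV.4]{Hel89} and of \cite{MR}. In the Banach setting it is combined with the approximation property, following work of Selivanov. Projective Hilbert modules over $C^*$-algebras were studied in \cite{Hel97}; see also \cite{PS}. Finite-rank approximation on a module, rather than on the algebra, is used by Ozawa \cite{Oz} to extend the theorem of Paulsen and Smith \cite{PaSm} on operator algebras with a diagonal. Our module of coefficients is modelled on Banach's sequence space of a Schauder basis. The easy implication is the classical averaging over matrix units, a version of which also appears in \cite{MR}.

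Section~\ref{sect:terms} fixes the terminology. The two constructions on which the proof rests are in Section~\ref{sect:row}. In Section~\ref{sect:zero} we deduce the theorem and observe that the same proof covers matrix normed modules and Banach modules.

\section{Terminology and Conventions}\label{sect:terms}

\subsection{Operator Modules}
Throughout, $A$ is a unital operator algebra, that is, a closed subalgebra of some $B(H_0)$ with an identity $1$ of norm one. As $1$ is an orthogonal projection, we may assume that it is the identity operator. Operator spaces are complete and modules are unital.

A \emph{right operator $A$-module} is an operator space $E$ with a right action of $A$ such that the matrix product satisfies
\begin{equation}\label{eq:opmod}
\norm{x\cdot a}_n\leq\norm{x}_n\norm{a}_n\qquad(n\in\mathbb{N},\ x\in M_n(E),\ a\in M_n(A)).
\end{equation}
This is the usual definition, written without tensor products \cite[Section~3.1]{BLM}. These modules form the category $\OMod$, whose \emph{morphisms} are the completely bounded module maps. It is immediate from \eqref{eq:opmod} that closed submodules and $\ell^\infty$-direct sums of operator modules are operator modules, and that $x\mapsto x\cdot a$ is completely bounded for each $a\in A$.

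We call $A$ \emph{classically semisimple} if it is a direct sum of minimal right ideals. By the Artin--Wedderburn and Gelfand--Mazur theorems, this holds if and only if $A$ is isomorphic, as an algebra, to a finite direct sum of full matrix algebras over $\CC$.

\subsection{The Relative Exact Structure}\label{subsect:rel}
The class $\Exrel$ consists of the kernel-cokernel pairs $K\xrightarrow{\mu}F\xrightarrow{\pi}E$ in $\OMod$ for which there are completely bounded \emph{linear} maps $r\colon F\to K$ and $s\colon E\to F$ with
\begin{equation}\label{eq:split}
r\mu=\id_K,\qquad \pi s=\id_E,\qquad \mu r+s\pi=\id_F.
\end{equation}
Such $\mu$ and $\pi$ are called an \emph{admissible monomorphism} and an \emph{admissible epimorphism}, respectively.

Every morphism $\pi$ with a completely bounded linear right inverse $s$ is an admissible epimorphism. Indeed, let $\mu$ be the inclusion of $\ker\pi$ and put $r=\id_F-s\pi$. Then \eqref{eq:split} holds, and a morphism $g$ with $g\mu=0$ factors uniquely as $(gs)\pi$, where $gs$ is a module map because $\pi$ is onto.

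A module $X$ is \emph{relatively injective} if morphisms into $X$ extend along admissible monomorphisms. It is \emph{relatively projective} if morphisms out of $X$ lift along admissible epimorphisms. The \emph{global dimension} of $(\OMod,\Exrel)$ is the supremum of the relative injective dimensions of its objects, where dimension zero means, by definition, that the object is relatively injective.

\section{Row Modules and Their Fourier Expansions}\label{sect:row}

\noindent
Let $H$ be a Hilbert space and $\theta\colon A\to B(H)$ a unital completely contractive homomorphism. The space $B(H,\CC)$, with matrix norms given by $M_n(B(H,\CC))=B(H^n,\CC^n)$, is a right operator $A$-module under $x\cdot a=x\theta(a)$. It is also a Hilbert space, with inner product $\langle x,z\rangle=xz^*$.

\begin{definition}
A \emph{row module} is a closed submodule of such a module $B(H,\CC)$.
\end{definition}

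\begin{lem}\label{lem:state}
For every proper right ideal $I$ of $A$ there are a row module $E$ and a non-zero $\xi\in E$ such that $\xi\cdot I=0$ and $\xi\cdot A$ is dense in $E$.
\end{lem}

\begin{proof}
No element of $I$ is invertible in $A$, so $\norm{\lambda1+y}\geq|\lambda|$ for $\lambda\in\CC$ and $y\in I$. By the Hahn--Banach theorem there is a functional $\varphi$ on $B(H_0)$ with $\varphi(I)=0$ and $\norm{\varphi}=\varphi(1)=1$, that is, a state vanishing on $I$. Write $\varphi=\langle\rho(\cdot)\eta,\eta\rangle$, where $\rho$ is its GNS representation and $\eta$ is a unit vector. Put $H=\overline{\rho(A)\eta}$ and $\theta(a)=\rho(a)|_H$ for $a\in A$. Then $\theta$ is a unital completely contractive homomorphism, and $\xi=\langle\,\cdot\,,\eta\rangle\in B(H,\CC)$ is non-zero. Since $I$ is a right ideal,
\[
(\xi\cdot y)(\rho(a)\eta)=\varphi(ya)=0\qquad(y\in I,\ a\in A),
\]
so $\xi\cdot I=0$. Take $E=\overline{\xi\cdot A}$.
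\end{proof}

Now let $(e_j)_{j\in\Lambda}$ be an orthonormal basis of a row module $E$, and let $\mathcal{J}$ be the directed set of finite subsets of $\Lambda$. For a family $\mathbf{a}=(a_j)_{j\in\Lambda}$ in $A$ write
\[
S_J(\mathbf{a})=\sum_{j\in J}e_j\cdot a_j\qquad(J\in\mathcal{J}).
\]
Let $F$ be the space of all bounded families $\mathbf{a}$ for which the net $(S_J(\mathbf{a}))_J$ is bounded and convergent in $E$. We give $F$ the action $\mathbf{a}\cdot b=(a_jb)_j$ and the matrix norms induced by the embedding
\begin{equation}\label{eq:embed}
F\longrightarrow\ell^\infty(\Lambda,A)\oplus_\infty\ell^\infty(\mathcal{J},E),\qquad
\mathbf{a}\longmapsto\bigl(\mathbf{a},(S_J(\mathbf{a}))_J\bigr).
\end{equation}

\begin{prop}\label{prop:fourier}
The space $F$ is an operator $A$-module, and
\[
\pi\colon F\to E,\qquad\pi(\mathbf{a})=\sum_{j\in\Lambda}e_j\cdot a_j=\lim_J S_J(\mathbf{a}),
\]
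is an admissible epimorphism.
\end{prop}

\begin{proof}
Each $S_J$ is a module map, so the range of \eqref{eq:embed} is a submodule. It is closed, because each $S_J$ is continuous on $\ell^\infty(\Lambda,A)$ and a uniform limit of convergent nets in $E$ is convergent. Hence $F\in\OMod$. The $S_J$ are completely contractive module maps on $F$, and therefore so is their pointwise limit $\pi$.

For $x\in E$ let $s(x)=(\langle x,e_j\rangle1)_j$ be its family of Fourier coefficients. Its coordinates under \eqref{eq:embed} are
\[
(xe_j^*)1\qquad\text{and}\qquad S_J(s(x))=\sum_{j\in J}(xe_j^*)e_j=xp_J,
\]
where $p_J=\sum_{j\in J}e_j^*e_j$ is an orthogonal projection on $H$. Composition with a fixed contraction, here $e_j^*$ or $p_J$, is completely contractive. Moreover $S_J(s(x))\to x$, as $(e_j)$ is an orthonormal basis of $E$. Thus $s\colon E\to F$ is a completely contractive linear right inverse of $\pi$.
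\end{proof}

\section{Global Dimension Zero and Semisimplicity}\label{sect:zero}

\noindent
We are now in a position to prove the theorem of Mathieu and Rosbotham.

\begin{theorem}\label{thm:main}
For a unital operator algebra $A$, the following conditions are equivalent.
\begin{enumerate}[label=\upshape(\roman*)]
\item $(\OMod,\Exrel)$ has global dimension zero.
\item All modules in $\OMod$ are relatively injective.
\item All modules in $\OMod$ are relatively projective.
\item $A$ is classically semisimple.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)${}\Leftrightarrow{}$(ii) holds by definition.

\smallskip
(ii)${}\Leftrightarrow{}$(iii). This is the usual splitting argument. Condition (ii) says that every admissible monomorphism has a left inverse in $\OMod$: extend the identity for one direction, and compose with the left inverse for the other. Dually, (iii) says that every admissible epimorphism has a right inverse in $\OMod$. Let $\mu,\pi,r,s$ be as in \eqref{eq:split}. If the morphism $\sigma$ is a right inverse of $\pi$, then $\tau=r(\id_F-\sigma\pi)$ is a left inverse of $\mu$. If the morphism $\tau$ is a left inverse of $\mu$, then $\sigma=(\id_F-\mu\tau)s$ is a right inverse of $\pi$. In both cases $\mu\tau+\sigma\pi=\id_F$. As $\mu$ is injective and $\pi$ is surjective, the new map is again a module map.

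\smallskip
(iv)${}\Rightarrow{}$(iii). Let $u^k_{pq}$ be matrix units for $A\cong\bigoplus_kM_{m_k}(\CC)$, and let $\pi\colon F\to E$ be a morphism with a completely bounded linear right inverse $s$. The finite sum
\begin{equation}\label{eq:average}
\sigma(x)=\sum_{k,p}s(x\cdot u^k_{p1})\cdot u^k_{1p}\qquad(x\in E)
\end{equation}
defines a completely bounded map with $\pi\sigma(x)=\sum_{k,p}x\cdot u^k_{pp}=x$. It is a module map, since $\sigma(x\cdot u^k_{pq})$ and $\sigma(x)\cdot u^k_{pq}$ both equal $s(x\cdot u^k_{p1})\cdot u^k_{1q}$.

\smallskip
(iii)${}\Rightarrow{}$(iv). Let $I$ be a maximal right ideal of $A$. Take $E$ and $\xi$ from Lemma~\ref{lem:state} and $\pi\colon F\to E$ from Proposition~\ref{prop:fourier}. By (iii) there is a module map $\sigma\colon E\to F$ with $\pi\sigma=\id_E$. Write $\sigma(\xi)=(a_j)_j$. From $\xi\cdot I=0$ and $\pi\sigma(\xi)=\xi$ we obtain
\[
a_jI=0\quad(j\in\Lambda)\qquad\text{and}\qquad\sum_{j}e_j\cdot a_j=\xi\neq0.
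\]
Choose $j$ with $e_j\cdot a_j\neq0$. As $\xi\cdot A$ is dense in $E$, there is $b\in A$ with $\xi\cdot ba_j\neq0$. Hence $c=ba_j$ satisfies
\[
c\notin I\qquad\text{and}\qquad cI=0.
\]
Thus $cA$ is a non-zero homomorphic image of the simple module $A/I$. So it is a minimal right ideal, and it is not contained in $I$.

The sum of all minimal right ideals therefore lies in no maximal right ideal, and so it contains $1$. Consequently $A$ is a sum of finitely many minimal right ideals, and such a sum with the least number of terms is direct.
\end{proof}

\begin{remark}\label{rem:less}
The proof of (iii)${}\Rightarrow{}$(iv) uses (iii) only for row modules with a cyclic vector, so the relative projectivity of these modules alone forces $A$ to be classically semisimple. Nor does it use any continuity of $\sigma$.
\end{remark}

We conclude with two larger categories of modules. A \emph{matrix normed module} is an operator space with a jointly completely contractive action of $A$; every operator module is one \cite[Section~3.1]{BLM}. Relative projectivity for these modules is defined as in Section~\ref{subsect:rel}. For Banach modules one replaces `completely bounded' by `bounded' throughout.

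\begin{cor}\label{cor:other}
For a unital operator algebra $A$, the following conditions are equivalent.
\begin{enumerate}[label=\upshape(\roman*)]
\item $A$ is classically semisimple.
\item All matrix normed right $A$-modules are relatively projective.
\item All right Banach $A$-modules are relatively projective.
\end{enumerate}
\end{cor}

\begin{proof}
Under (i), formula \eqref{eq:average} splits the admissible epimorphisms of either category. Conversely, the map $\pi$ of Proposition~\ref{prop:fourier} is an admissible epimorphism in both categories. So each of (ii) and (iii) provides a module map $\sigma$ with $\pi\sigma=\id_E$, and this is all that the proof of Theorem~\ref{thm:main} requires.
\end{proof}

The matrix normed case recovers \cite[Corollary~5.12]{MR}. The Banach case contains Helemskii's theorem for unital $C^*$-algebras, mentioned in Section~\ref{sect:intro}, and shows that it holds without self-adjointness.

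\begin{thebibliography}{9}

\bibitem{BLM}
D.~P. Blecher and C.~Le~Merdy, \emph{Operator algebras and their modules---an operator space approach}, London Math. Soc. Monographs 30, Oxford University Press, 2004.

\bibitem{Hel89}
A.~Ya. Helemskii, \emph{The homology of Banach and topological algebras}, Kluwer, Dordrecht, 1989.

\bibitem{Hel97}
A.~Ya. Helemskii, \emph{The structure of a $C^*$-algebra and its supply of projective Hilbert modules}, Russian Math. Surveys \textbf{52} (1997), 834--835.

\bibitem{Hel09}
A.~Ya. Helemskii, \emph{Projective modules in classical and quantum functional analysis}, J. Math. Sci. \textbf{159} (2009), 600--652.

\bibitem{MR}
M.~Mathieu and M.~Rosbotham, \emph{Exact structures for operator modules}, Canad. J. Math., published online 2022; arXiv:2105.05006. Statement numbers refer to the preprint.

\bibitem{Oz}
N.~Ozawa, \emph{A remark on contractible Banach algebras}, arXiv:1110.6216.

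\bibitem{PaSm}
V.~I. Paulsen and R.~R. Smith, \emph{Diagonals in tensor products of operator algebras}, Proc. Edinb. Math. Soc. \textbf{45} (2002), 647--652.

\bibitem{PS}
A.~Yu. Pirkovskii and Yu.~V. Selivanov, \emph{Structure theory of homologically trivial and annihilator locally $C^*$-algebras}, arXiv:1006.3934.

\end{thebibliography}

\end{document}
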